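\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wideg}{\operatorname{wideg}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
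\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title[Lubin's conjecture in characteristic $p$]{Lubin's conjecture \\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lubin's conjecture predicts that a noninvertible and a nontorsion invertible $p$-adic power series that commute are endomorphisms of a formal group, provided that the iterates of the first one have simple roots. We prove the corresponding statement over $k\dcroc{\pi}$, where $k$ is a perfect field of characteristic $p$, in every finite Weierstrass degree. We also classify the commuting pairs whose noninvertible member has derivative zero at the origin, with no assumption on the roots. Such a pair is either defined over $k$ in a suitable coordinate, or is the quotient of a pair of endomorphisms of a formal group by a finite group of automorphisms.
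\end{abstract}

\maketitle

\setlength{\baselineskip}{18pt}
\section*{Introduction}

Let $k$ be a perfect field of characteristic $p$, let $K=k\dpar{\pi}$ and $\OO_K=k\dcroc{\pi}$, and let $\mm$ be the open unit disk of an algebraic closure $\Kbar$ of $K$. Roots and fixed points of power series are always taken in $\mm$. If $h\in\OO_K\dcroc{X}$, we write $\overline{h}$ for its reduction modulo $\pi$, and $\wideg(h)=\ord(\overline{h})$ for its Weierstrass degree. A \emph{commuting pair} is a pair $(f,u)$ of elements of $X\cdot\OO_K\dcroc{X}$ such that
\[ f\circ u=u\circ f,\qquad 2\leq\wideg(f)<\infty,\qquad u'(0)\in\OO_K^\times,\qquad u^{\circ n}\neq X \text{ for all } n\geq 1. \]
Endomorphisms of one-dimensional formal groups provide examples.

Over a $p$-adic field, Lubin suggested in \cite{L94} that formal groups account for all such pairs. In its precise form (see \cite{S05} and \cite{D26}), his conjecture says that $f$ and $u$ are endomorphisms of a formal group if the iterates of $f$ have simple roots and $f'(0)$ is a uniformizer of $\ZZ_p$. It was proved over $\ZZ_p$ by Specter in height one (\cite{S18}) and by Berger in any finite height (\cite{B19}), and over any $p$-adic field by Debaisieux in height one (\cite{D26}). Other cases are treated in \cite{Li96} and \cite{B16}. When there are multiple roots, one expects a semiconjugacy to a formal group instead (\cite{B19}). In characteristic $p$, commuting series with coefficients in the residue field are studied in \cite{LMS02} and \cite{LS07}. We know of no earlier work on the equal characteristic form of Lubin's problem, which is the following.

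\begin{enonce*}{Question}
Which commuting pairs over $k\dcroc{\pi}$ come from a formal group?
\end{enonce*}

Two things happen here that do not happen over a $p$-adic field. First, $X^p$ commutes with all of $X\cdot\Fp\dcroc{X}$. We therefore set aside the \emph{constant} pairs, namely those that can be simultaneously conjugated into $k\dcroc{X}$ by an invertible element of $X\cdot\OO_K\dcroc{X}$. Second, there are nonconstant pairs with $f'(0)=0$, such as $([p],[1+p])$ on a formal group whose height is $1$ over $K$ and $2$ over $k$. These pairs have no logarithm, and hence no obvious candidate for a group law. Our first result covers both $f'(0)\neq 0$ and $f'(0)=0$.

\begin{enonce*}{Theorem A}
Let $(f,u)$ be a nonconstant commuting pair. The series $f$ and $u$ are endomorphisms of a formal group over $\OO_K$ if and only if, for each $n\geq 1$, all the roots of $f^{\circ n}$ have the same multiplicity. If this holds and $f'(0)\neq 0$, then $f$ and $u$ are simultaneously conjugate over $\OO_K$ to additive power series.
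\end{enonce*}

A pair with $f'(0)\neq 0$ is never constant, and for such a pair the condition says that the roots of the iterates of $f$ are simple. Theorem A thus contains the characteristic $p$ form of Lubin's conjecture, with no restriction on the valuation of $f'(0)$. If $f'(0)=0$, we can drop the condition on the roots.

\begin{enonce*}{Theorem B}
Let $(f,u)$ be a nonconstant commuting pair with $f'(0)=0$. There exist a finite extension $L$ of $K$, a formal group $F$ over $\OO_L$, two endomorphisms $f_F$ and $u_F$ of $F$, a finite subgroup $\Gamma$ of $\Aut(F)$ and $h\in Z\cdot\OO_L\dcroc{Z}$ such that
\[ \OO_L\dcroc{Z}^\Gamma=\OO_L\dcroc{h},\qquad f\circ h=h\circ f_F,\qquad u\circ h=h\circ u_F. \]
\end{enonce*}

The order of $\Gamma$ is not assumed to be prime to $p$. Theorems A and B describe all nonconstant pairs, except those for which $f'(0)\neq 0$ and some iterate of $f$ has a multiple root. We do not prove a semiconjugacy statement for these.

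The idea of the proof is to construct an infinitesimal action of a formal group on a cover of the disk, and to recover $h$ as the orbit of the origin. The series $u$ acts semilinearly on Taylor expansions at the generic point, and such an action amounts to a descent of this representation to the field of constants. If $f'(0)\neq 0$, the logarithm of $f$ gives the descent. The main difficulty is the case $f'(0)=0$. There, each inverse branch of $f^{\circ n}$ gives a way of deforming the disk along $\pi\mapsto\pi+\eps$, compatibly with $u$, to an order that grows with $n$. Two branches differ by an infinitesimal automorphism of the disk that commutes with a power of $u$, and these automorphisms are not all trivial if the pair is nonconstant. This produces enough vectors with finite orbit, which play the part of the finite vectors in Sen's theory (\cite{S80}). The use of differentiation along the base goes back to Manin (\cite{M63}). We then use the contraction of the disk by $f$ to show that the cover is finite and that the action has no poles. The integrality of the group law comes from the fact that $\overline{u}$ fixes no nonconstant Laurent series.

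\section{Roots and fixed points}

Fix a commuting pair $(f,u)$. The map $f:\mm\to\mm$ is surjective with finite fibers. We have $|f(z)|<|z|$ if $z\neq 0$, and $f^{\circ n}\to 0$ uniformly on every closed disk of radius $<1$. As in \cite{L94}, the set $\Fix(u^{\circ m})$ of fixed points of $u^{\circ m}$ is finite and stable under $f$, so that its elements are roots of iterates of $f$. Every finite subset of $\mm$ that is stable under $u$, for instance the set of roots of $f^{\circ n}$, lies in some $\Fix(u^{\circ m})$.

Write $f(X)=g(X^Q)$, where $Q\geq 1$ is a power of $p$ and $g'\neq 0$. If $r$ is a power of $p$, let $h^{(r)}$ be the series obtained by raising the coefficients of $h$ to the power $r$. Let $g_n=g\circ g^{(Q)}\circ\cdots\circ g^{(Q^{n-1})}$. We have
\[ f^{\circ n}(X)=g_n(X^{Q^n})\quad\text{and}\quad u\circ g_n=g_n\circ u^{(Q^n)}. \]

\begin{lemm}
\label{ordone}
We have $g'(0)\neq 0$. In particular, $f'(0)=0$ if and only if $Q>1$.
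\end{lemm}

\begin{proof}
The argument is that of lemma 6.2 of \cite{L94}, in the twisted form given in \S 2 of \cite{B22}. Suppose that $e=\ord(g)\geq 2$. Comparing leading terms gives $u'(0)^{eQ-1}=1$. Since the characteristic is $p$, there are then iterates $X+w$ of $u$ for which $r=\ord(w)$ is finite and arbitrarily large. We have
\[ w\circ g=g(X+w^{(Q)})-g=g'\cdot w^{(Q)}+\bigO(X^{2r}). \]
If $r>\ord(g')$, we get $er=r+\ord(g')<2r$, a contradiction.
\end{proof}

\begin{lemm}
\label{const}
The pair $(f,u)$ is constant if and only if $0$ is the only root of $f$.
\end{lemm}

\begin{proof}
The condition is clearly necessary. If it holds, then $\wideg(g)=\ord(g)=1$, so that $g$ is invertible and $Q>1$. View $k\dcroc{X}$ as a subring of $\OO_K\dcroc{X}$. The map $h\mapsto g\circ h^{(Q)}\circ\overline{g}^{\circ -1}$ is a $\pi$-adic contraction of $X+\pi X\cdot\OO_K\dcroc{X}$, and its fixed point $h$ satisfies $f\circ h=h\circ\overline{f}$. The series $v=h^{\circ -1}\circ u\circ h$ commutes with $\overline{f}$, so that $v=\overline{g}_n\circ v^{(Q^n)}\circ\overline{g}_n^{\circ -1}$ for all $n$. Its coefficients therefore belong to $\cap_n k\dcroc{\pi^{Q^n}}=k$.
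\end{proof}

From now on, we assume that $(f,u)$ is nonconstant.

\begin{lemm}
\label{backward}
Every $z\in\mm$ has infinitely many iterated preimages under $f$. Hence a finite set $S\subset\mm$ such that $f^{-1}(S)\subset S$ is empty.
\end{lemm}

\begin{proof}
The point $0$ has a nonzero preimage by lemma \ref{const}, and the successive preimages of a nonzero point have strictly increasing absolute values.
\end{proof}

\begin{lemm}
\label{ubar}
The series $\overline{u}$ has infinite order, and $\overline{u}'(0)$ is a root of unity.
\end{lemm}

\begin{proof}
By lemma \ref{backward}, the size of $\Fix(u^{\circ m})$ is unbounded as $m$ runs through the multiples of any given integer. If $\overline{u}'(0)$ were not a root of unity, we would have $\wideg(u^{\circ m}-X)=1$ for all $m$. This proves the second claim.

If $\overline{u}^{\circ m}=X$, write $u^{\circ m}=X+\pi^c w$ with $c\geq 1$ and $\overline{w}\neq 0$. We have $\pi^c\cdot w\circ f=f(X+\pi^c w)-f$, and hence $\overline{w}\circ\overline{f}=\overline{f}'\cdot\overline{w}$. Therefore $\overline{f}'\neq 0$ and $(\wideg(f)-1)\cdot\wideg(w)=\ord(\overline{f}')$. This bounds the size of $\Fix(u^{\circ m})$ independently of such $m$, which proves the first claim.
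\end{proof}

\begin{lemm}
\label{crit}
There is a finite subset of $\mm$ that contains the critical values of all the $g_n$. Moreover, $g'$ has no root if and only if, for each $n$, all the roots of $f^{\circ n}$ have the same multiplicity.
\end{lemm}

\begin{proof}
The finitely many roots of $g'$ are permuted by $u^{(Q)}$. The critical values of $g$ are hence permuted by $u$, and lie in some $\Fix(u^{\circ m})$. A critical value of $g_n$ is of the form $g_i(c^{Q^i})=f^{\circ i}(c)$, where $0\leq i<n$ and $c$ is a critical value of $g$. It lies in $\Fix(u^{\circ m})$ as well.

If $g'$ has no root, then every root of $f^{\circ n}$ has multiplicity $Q^n$. If $g'(z^Q)=0$, then $f(z)\in\Fix(u^{\circ m})$, so that $z$ is a root of some $f^{\circ n}$, of multiplicity $>Q^n$. The root $0$ has multiplicity $Q^n$ by lemma \ref{ordone}.
\end{proof}

\section{Taylor expansions and flows}

We use the following two facts about invariants.

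\begin{lemm}
\label{fixfield}
If $\kappa$ is a field and $\alpha$ is a continuous $\kappa$-automorphism of $\kappa\dpar{y}$ of infinite order, then $\kappa\dpar{y}^{\alpha=1}=\kappa$.
\end{lemm}

\begin{proof}
Otherwise, $\alpha$ fixes some $b\neq 0$ of positive valuation. It then fixes $\kappa\dpar{b}$, over which $\kappa\dpar{y}$ is finite, so that it has finite order.
\end{proof}

\begin{lemm}
\label{artin}
Let $H$ be a group acting on a field $E$. If $V$ is a semilinear representation of $H$ over $E$, then $E\otimes_{E^H}V^H\to V$ is injective. It is bijective if $V$ is an $H$-stable subspace of $E^r$.
\end{lemm}

\begin{proof}
A linear relation of minimal length between invariant vectors, with one coefficient equal to $1$, is invariant. The reduced echelon basis of a stable subspace of $E^r$ is invariant, because it is unique.
\end{proof}

If $L$ is a finite extension of $K$, with uniformizer $\pi_L$ and residue field $k_L$, let $A_L=\OO_L\dcroc{X}$ and $M_L=\Frac(A_L)$. Let $A=A_K$, $M=M_K$ and $\Mbar=\cup_L M_L\subset\Kbar\dpar{X}$. Let $\Omega$ be the separable closure of $\Mbar$ in a separable closure of $\Kbar\dpar{X}$. Extend the substitutions $b\mapsto b\circ f$ and $b\mapsto b\circ u$ to the latter field, and call these extensions $\phi$ and $\sigma$. They restrict to an endomorphism and an automorphism of $\Omega$.

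The Taylor expansion $\Mbar\to\Mbar\dcroc{T}$ extends uniquely to a homomorphism $\Omega\to\Omega\dcroc{T}$ that lifts the identity. We denote it by $b\mapsto b(X+T)$. It sends $N$ to $N\dcroc{T}$ whenever $N$ is a separable extension of some $M_L$. We have $\Omega=\Omega^{p^j}(X)$ for all $j$. Hence two homomorphisms from $\Omega$ to a ring are equal as soon as they agree on $X$ and modulo a nilpotent ideal. In particular, every homomorphism $\Psi:\Omega\to\Omega\dcroc{Z_1,Z_2}$ that lifts the identity is given by $b\mapsto b(X+\Delta)$, where $\Delta=\Psi(X)-X$.

We let a $\Kbar$-endomorphism $\alpha$ of $\Omega$ act continuously on $\Omega\dcroc{T}$, through $\alpha$ on the coefficients and by $\alpha(T)=(\alpha X)(X+T)-\alpha X$. By the uniqueness above, $\alpha(b(X+T))=(\alpha b)(X+T)$ for all $b\in\Omega$. These actions are compatible with composition.

A \emph{parameter} is a series $t=\sum_{i\geq 1}t_iT^i\in\Omega\dcroc{T}$ with $t_1\neq 0$. It determines $\Kbar$-linear maps $D_i:\Omega\to\Omega$ and a series $F\in\Omega\dcroc{Z_1,Z_2}$ without constant term, characterized by
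\begin{equation}
\label{iter}
b(X+T)=\sum_{i\geq 0}D_i(b)\,t^i,\qquad \sum_{i,j\geq 0}D_iD_j(b)\,Z_1^iZ_2^j=\sum_{i\geq 0}D_i(b)\,F(Z_1,Z_2)^i
\end{equation}
for all $b\in\Omega$. If $\alpha(t)=\alpha_F(t)$ for some $\alpha_F\in\Kbar\dcroc{Z}$, then
\begin{equation}
\label{equiv}
\sum_{i\geq 0}D_i(\alpha b)\,Z^i=\sum_{i\geq 0}\alpha(D_ib)\,\alpha_F(Z)^i.
\end{equation}

\begin{lemm}
\label{isfgl}
If $F$ has coefficients in $\Kbar$, then $F$ is a commutative formal group law. If in addition $\alpha(t)=\alpha_F(t)$ with $\alpha_F\in\Kbar\dcroc{Z}$, then $\alpha_F$ is an endomorphism of $F$.
\end{lemm}

\begin{proof}
Note that $D_1(X)\neq 0$. We have $F(Z,0)=F(0,Z)=Z$, and computing $\sum D_iD_jD_l(X)Z_1^iZ_2^jZ_3^l$ in two ways gives associativity. One-dimensional formal group laws over a field are commutative (\cite{L55}). By \eqref{iter} and \eqref{equiv}, the series $\sum D_iD_j(\alpha X)Z_1^iZ_2^j$ is equal both to $\sum\alpha(D_iX)\,\alpha_F(F(Z_1,Z_2))^i$ and to $\sum\alpha(D_iX)\,F(\alpha_F(Z_1),\alpha_F(Z_2))^i$. This implies the last claim.
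\end{proof}

In this situation, $\{D_i\}_{i\geq 0}$ is an $F$-iterative Hasse-Schmidt derivation, that is an action of $F$ on $\Omega$ (see \cite{HK15}).

If $N\subset\Omega$ is a finite extension of $M_L$ or of $\Mbar$, a \emph{point} of $N$ above $z\in\mm$ is a place of $N\cdot\Kbar$ above the $(X-z)$-adic place of $\Mbar$. Zeros and poles refer to these points.

\begin{defi}
\label{defflow}
A \emph{flow} consists of a finite extension $L$ of $K$, a finite Galois extension $N\subset\Omega$ of $M_L$ with group $\Gamma$, and a parameter $t\in N\dcroc{T}$, such that:
\begin{enumerate}
\item $N/M_L$ is totally ramified at $X=0$, $\phi(N)\subset N$ and $\sigma(N)=N$;
\item $F\in L\dcroc{Z_1,Z_2}$, and $\alpha(t)=\alpha_F(t)$ with $\alpha_F\in L\dcroc{Z}$ for all $\alpha\in\{\phi,\sigma\}\cup\Gamma$;
\item $\sigma_F'(0)$ is a unit whose image in $k_L$ is a root of unity;
\item outside the points above a finite subset of $\mm$, the extension $N$ is unramified, the $t_i$ have no poles, and $t_1$ has no zeros.
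\end{enumerate}
\end{defi}

Here $\Gamma$ acts on $N\dcroc{T}$ through the coefficients. These conditions still hold if we replace $L$ by a finite extension $L'$ and $N$ by $N\cdot L'$, or if we replace $t$ by another parameter that belongs to $L\dcroc{t}$.

\begin{prop}
\label{stableflow}
If $Q=1$ and $f'$ has no root, there is a flow with $L=K$, $N=M$ and $F=Z_1+Z_2$.
\end{prop}

\begin{proof}
Let $\lambda=f'(0)$. We have $f'=\lambda w$ with $w\in 1+XA$. Let $\ell\in X+X^2K\dcroc{X}$ be the logarithm of $f$ (\S 1 of \cite{L94}), the unique such series with $\ell\circ f=\lambda\ell$. By uniqueness, $\ell\circ u=u'(0)\ell$. Let $t=\ell(X+T)-\ell(X)=\sum_{i\geq 1}t_iT^i$, with $t_i\in K\dcroc{X}$. We have
\[ \sum_{i\geq 1}\phi(t_i)\,(f(X+T)-f(X))^i=\lambda\sum_{i\geq 1}t_iT^i. \]
In particular $t_1=w\phi(t_1)$ and $t_1(0)=1$. The operator $1-w\phi$ is injective on $XK\dcroc{X}$, as one sees on leading terms. Hence $t_1=\prod_{n\geq 0}\phi^n(w)\in A^\times$.

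If $i\geq 2$, then $(1-\lambda^{i-1}w^i\phi)(t_i)$ is an $A[1/\pi]$-linear combination of the $\phi(t_j)$ with $j<i$. The operator $1-\lambda^{i-1}w^i\phi$ is injective on $K\dcroc{X}$, and bijective on $A[1/\pi]$ because $|\lambda|<1$. By induction, $t_i\in A[1/\pi]$ for all $i$. This gives condition (4).

We have $\phi(t)=\lambda t$ and $\sigma(t)=u'(0)t$, and condition (3) follows from lemma \ref{ubar}. Finally, $\sum D_i(X)Z^i=\ell^{\circ -1}(\ell(X)+Z)$, so that $F=Z_1+Z_2$.
\end{proof}

\section{Inseparable series}

In this section, we assume that $Q>1$ and we construct a flow. Let $\GG$ be the group of automorphisms of $\Omega$ whose restriction to $\Mbar$ is a power of $\sigma$. It is generated by $\sigma$ and by its normal subgroup $\Gal(\Omega/\Mbar)$.

\begin{lemm}
\label{finorb}
If $b\in\Omega$ has a finite orbit under $\GG$, then $b\in\Kbar$.
\end{lemm}

\begin{proof}
The elementary symmetric functions of the orbit lie in $\Mbar\subset\Kbar\dpar{X}$ and are fixed by $\sigma$. They belong to $\Kbar$ by lemma \ref{fixfield}.
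\end{proof}

Let $\Omega_0\subset\Omega$ be the separable closure of $M$. It is stable under $\GG$. Take $n\geq 1$ and let $r=Q^n$. The Weierstrass polynomial of $g_n(Y)-X\in A\dcroc{Y}$ is irreducible, since $A\dcroc{Y}/(g_n(Y)-X)=\OO_K\dcroc{Y}$, and it is separable, since $g_n'\neq 0$. Let $W_n\subset\Omega_0$ be the set of its roots.

If $w\in W_n$, then $A[w]=k\dcroc{\pi,w}$, and $\Omega_0$ is a separable closure of the fraction field of this ring. In particular $\Omega_0=\Omega_0^r(\pi,w)$. Consequently, there is a unique homomorphism
\[ \theta_w:\Omega_0\to\Omega_0[\eps]/\eps^r \]
that lifts the identity and satisfies $\theta_w(\pi)=\pi+\eps$ and $\theta_w(w)=w$. On $k\dcroc{\pi,w}$ it is the substitution $\pi\mapsto\pi+\eps$, so that it fixes $k\dcroc{\pi^r,w}$. We extend $\theta_w$ to an automorphism of $\Omega_0[\eps]/\eps^r$ that fixes $\eps$, and we let $\GG$ act trivially on $\eps$.

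\begin{lemm}
\label{permute}
The group $\GG$ permutes $\{\theta_w\}_{w\in W_n}$ by conjugation. For each $w\in W_n$, there exists $\tilde{w}\in W_{n+1}$ such that $\theta_{\tilde{w}}\equiv\theta_w\bmod{\eps^r}$.
\end{lemm}

\begin{proof}
Take $\alpha\in\GG$, and let $v=\alpha(X)$, which is an iterate of $u$ or of $u^{\circ -1}$. We have $g_n(\alpha w)=v(X)$ and $v\circ g_n=g_n\circ v^{(r)}$. Hence $\alpha w=v^{(r)}(w')$ for some $w'\in W_n$. The coefficients of $v^{(r)}$ lie in $k\dcroc{\pi^r}$, so that $\theta_{w'}$ fixes $\alpha w$. The maps $\theta_{w'}$ and $\alpha\theta_w\alpha^{-1}$ thus agree on $\pi$ and on $\alpha w$. They are equal because $\Omega_0=\Omega_0^r(\pi,\alpha w)$.

The map $g^{(r)}:W_{n+1}\to W_n$ is Galois equivariant, and hence surjective. If $g^{(r)}(\tilde{w})=w$, then $\theta_{\tilde{w}}$ fixes $w$ modulo $\eps^r$. This implies the second claim.
\end{proof}

\begin{lemm}
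\label{nontriv}
If $n\gg 0$, the elements $\theta_w(X)$, for $w\in W_n$, are not all equal.
\end{lemm}

\begin{proof}
Let $h^\delta$ denote the result of replacing $\pi$ by $\pi+\eps$ in the coefficients of $h$, so that $\theta_w(X)=g_n^\delta(w)$. Suppose that this does not depend on $w$. Its coefficients are then Galois invariant and integral over $A$, so that $g_n^\delta(w)=H(X)$ for some $H\in A[\eps]/\eps^r$ with $H\equiv X\bmod{\eps}$. We get $g_n^\delta(Y)=H(g_n(Y))$, and in particular $H(0)=0$. Hence $g_n^\delta$ is the product of $g_n$ by a unit.

Let $q_n$ be the Weierstrass polynomial of $g_n$. By the uniqueness of Weierstrass preparation over $\OO_K[\eps]/\eps^r$, we have $q_n^\delta=q_n$. The coefficients of $q_n$ are therefore killed by the Hasse derivatives in $\pi$ of orders $1,\hdots,r-1$, which means that they lie in $k\dcroc{\pi^r}$. It follows that $Q^n$ divides
\[ \val_\pi(q_n'(0))=\val_\pi(g_n'(0))=(1+Q+\cdots+Q^{n-1})\cdot\val_\pi(g'(0)), \]
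and hence divides $\val_\pi(g'(0))$. This valuation is finite by lemma \ref{ordone}, and positive because $g$ has a nonzero root. This bounds $n$.
\end{proof}

By lemmas \ref{permute} and \ref{nontriv}, we can choose $w_n,w_n'\in W_n$ for $n\gg 0$ so that the automorphisms $\Psi_n=\theta_{w_n}^{-1}\circ\theta_{w_n'}$ are compatible as $n$ varies and do not fix $X$. There is then a series
\[ \Delta=c\,\eps^\nu+\bigO(\eps^{\nu+1})\in\Omega_0\dcroc{\eps},\qquad c\neq 0,\quad\nu\geq 1, \]
such that $\Psi_n(X)\equiv X+\Delta\bmod{\eps^{Q^n}}$. Since $\Psi_n(\pi)=\pi$ and $\Omega_0=\Omega_0^{Q^n}(\pi,X)$, we have $\Psi_n(b)\equiv b(X+\Delta)$ for all $b\in\Omega_0$.

Let $R_j$ be the $\Kbar$-algebra of those elements of $\Omega\dcroc{T}/T^j$ whose orbit under $\GG$ is finite, and let $R=\varprojlim_j R_j\subset\Omega\dcroc{T}$.

\begin{prop}
\label{descent}
We have $\Omega\otimes_{\Kbar}R_j=\Omega\dcroc{T}/T^j$ for all $j$. The ring $R$ contains a parameter. If $t\in R$ is a parameter, then $R=\Kbar\dcroc{t}$ and $\sum_{i\geq 1}t_i\Delta^i\in\Kbar\dcroc{\eps}$.
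\end{prop}

\begin{proof}
By lemma \ref{permute}, the centralizer $\GG_n$ of $\Psi_n$ has finite index in $\GG$. If $\alpha\in\GG_n$, then
\[ \alpha(\Delta)\equiv\Psi_n(\alpha X)-\alpha X\equiv(\alpha X)(X+\Delta)-\alpha X\pmod{\eps^{Q^n}}. \]
Let $j=\lceil Q^n/\nu\rceil$. The above shows that the injective $\Omega$-algebra homomorphism
\[ \iota_n:\Omega\dcroc{T}/T^j\to\Omega[\eps]/\eps^{Q^n},\qquad T\mapsto\Delta, \]
is $\GG_n$-equivariant. By lemma \ref{artin}, its source is spanned by vectors fixed by $\GG_n$, and hence by $R_j$. Since $j\to\infty$ with $n$, the space $\Omega\dcroc{T}/T^j$ is spanned by $R_j$ for every $j$. Lemmas \ref{artin} and \ref{finorb} now give the first claim.

In particular $\dim_{\Kbar}R_j=j$, and $R_{j+1}\to R_j$ is surjective. A nonzero element of the kernel of $R_2\to R_1$ lifts to a parameter in $R$. For any such parameter $t$, the elements $1,t,\hdots,t^{j-1}$ form a basis of $R_j$. Finally, $\iota_n(t)$ has a finite orbit under $\GG_n$, so that its coefficients lie in $\Kbar$ by lemma \ref{finorb}.
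\end{proof}

\begin{lemm}
\label{propt}
Let $t\in R$ be a parameter.
\begin{enumerate}
\item We have $\alpha(t)\in\Kbar\dcroc{t}$ for all $\alpha\in\GG\cup\{\phi\}$, and $F\in\Kbar\dcroc{Z_1,Z_2}$.
\item There is a finite set $S\subset\mm$ such that, above $\mm\setminus S$, the extensions $\Mbar(t_i)/\Mbar$ are unramified, the $t_i$ have no poles, and $t_1$ has no zeros.
\end{enumerate}
\end{lemm}

\begin{proof}
The ring $R$ is stable under $\GG$. Take $\alpha\in\GG$. Since $f$ and $u$ commute, both $\alpha\phi$ and $\phi$ map $\Omega$ isomorphically onto the separable closure of $\phi(\Mbar)$ in $\Omega$, and $\beta=\phi^{-1}\alpha\phi$ agrees with $\alpha$ on $\Mbar$. Thus $\alpha\phi=\phi\beta$ with $\beta\in\GG$, which implies that $\phi(R)\subset R$.

The elements of $\GG$ that fix $t$ modulo $T^j$ form a subgroup of finite index. They commute with $D_i$ for $i<j$ by \eqref{equiv}, and hence fix the coefficients of $F$ in total degree $<j$ by \eqref{iter}. These coefficients lie in $\Kbar$ by lemma \ref{finorb}. This proves (1).

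By lemma \ref{crit}, there is a nonzero $s\in A$ that vanishes at the critical values of all the $g_n$. The $A[1/\pi s]$-algebra $C_n$ generated by $W_n$ is then finite \'etale. If $w\in W_n$, the map $\theta_w$ sends $A[1/\pi s]$ to $C_n[\eps]/\eps^{Q^n}$. By \'etaleness, it restricts to an automorphism of the latter ring. The coefficients of $\Delta$ therefore belong to $\cup_n C_n$. Replacing $s$ by a multiple, we can assume that $c$ is a unit of this ring. Since $\sum t_i\Delta^i\in\Kbar\dcroc{\eps}$, we have $t_1c\in\Kbar^\times$, and induction on $i$ shows that $t_i$ lies in the $\Kbar$-algebra generated by $\cup_n C_n$. This proves (2), with $S$ the set of roots of $s$.
\end{proof}

\begin{prop}
\label{finmon}
Let $t\in R$ be a parameter. The field $\Nbar=\Mbar(t_1,t_2,\hdots)$ is a finite Galois extension of $\Mbar$. It is totally ramified at $X=0$ and stable under $\phi$ and $\GG$. If $g'$ has no root, then $\Nbar=\Mbar$.
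\end{prop}

\begin{proof}
Let $N_j=\Mbar(t_1,\hdots,t_j)$. If $\alpha\in\GG$, then $\alpha(T)$ is a parameter in $M\dcroc{T}$ and $\alpha(t)\in\Kbar\dcroc{t}$. Hence $N_j$ is stable under $\GG$, and in particular Galois over $\Mbar$.

The series $\phi(T)=g(X^Q+T^Q)-g(X^Q)$ lies in $M\dcroc{T^Q}$ and has order $Q$. Since $\Omega\dcroc{T^Q}=\Omega\dcroc{t^Q}$, we get $\phi(t)=a(t^Q)$, where $a\in\Kbar\dcroc{Z}$ has order $1$. Comparing coefficients, and using that $N_j/\Mbar$ is separable, we find
\[ \Mbar(\phi(t_1),\hdots,\phi(t_j))=\Mbar(t_1^Q,\hdots,t_j^Q)=N_j. \]
Therefore $\phi$ preserves $N_j$, and takes a basis of $N_j$ over $\Mbar$ to a basis.

We claim that $N'=N_j\cap\Kbar\dpar{X}$ is equal to $\Mbar$. Let $b=(b_1,\hdots,b_d)$ be a basis of $N'$ over $\Mbar$, made of elements that are integral over $A$. The field $N'$ is stable under $\phi$, and the $\phi(b_i)$ are linearly independent. Hence $b=\phi(b)\cdot C$ for some $C\in\operatorname{GL}_d(\Mbar)$, and
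\[ b=\phi^n(b)\cdot\phi^{n-1}(C)\cdots\phi(C)\,C\qquad\text{for all }n\geq 1. \]
Each $b_i$ is a simple root in $\Kbar\dcroc{X}$ of a polynomial over some $A_L$. By Hensel's lemma in the ring of convergent power series, it has coefficients in a finite extension of $K$ and converges near $0$. Since $f^{\circ n}\to 0$, the displayed equation shows that $b_i$ is meromorphic on every closed disk of radius $<1$. Being integral over $A$, it is holomorphic and bounded by $1$ on each of these disks. Hence $b_i\in A_L$ for some $L$, which proves the claim.

Since $N_j/\Mbar$ is Galois, the claim implies that $N_j\otimes_{\Mbar}\Kbar\dpar{X}$ is a field, so that $N_j$ is totally ramified at $X=0$. Let $S$ be as in lemma \ref{propt}. By lemma \ref{backward}, some $f^{\circ n}$ has a root $z\notin S$. Let $m$ be its multiplicity. There is an $\Mbar$-embedding $N_j\to\Kbar\dpar{X-z}$. Precomposing it with $\phi^n$, we obtain an embedding
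\[ N_j\otimes_{\Mbar}\Kbar\dpar{X}\to\Kbar\dpar{X-z} \]
that sends $X$ to $f^{\circ n}(X)$. The extension $\Kbar\dpar{X-z}/\Kbar\dpar{f^{\circ n}(X)}$ has degree $m$. Hence $[N_j:\Mbar]\leq m$ for all $j$. If $g'$ has no root, this extension is purely inseparable, so that $N_j=\Mbar$.
\end{proof}

\begin{coro}
\label{insepflow}
If $Q>1$, there is a flow. If in addition $g'$ has no root, there is one with $L=K$ and $N=M$.
\end{coro}

\begin{proof}
If $L$ is large enough, then $\Nbar=N\otimes_L\Kbar$ for a Galois extension $N$ of $M_L$ that satisfies condition (1) of definition \ref{defflow}. If $\Nbar=\Mbar$, we take $L=K$ and $N=M$.

The finite dimensional space $R_j$ is contained in $\Nbar\dcroc{T}/T^j$, and is fixed by some $\sigma^m$ with $m\geq 1$. Conversely, an element of $\Nbar\dcroc{T}/T^j$ that is fixed by $\sigma^m$ has a finite orbit under $\GG$. Thus $R_j$ is the kernel of $\sigma^m-1$, and is spanned over $\Kbar$ by its intersection with $N\dcroc{T}/T^j$. The transition maps between these intersections are surjective, so that $R\cap N\dcroc{T}$ contains a parameter $t$. Conditions (2) and (4) follow from lemma \ref{propt}, since $N\cap\Kbar=L$. Condition (3) holds because $\sigma$ has finite order on $R_2$.
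\end{proof}

\section{The formal group}

We now let $Q$ be arbitrary, and we fix a flow $(L,N,t)$. Let $B$ be the integral closure of $A_L$ in $N$. It is a finite $A_L$-module, stable under $\phi$, $\sigma$ and $\Gamma$. The next lemma uses a standard argument about $\phi$-stable modules of finite type (compare \cite{F90}).

\begin{lemm}
\label{oneprime}
The $\pi_L$-adic valuation of $M_L$ has only one extension $v$ to $N$.
\end{lemm}

\begin{proof}
Since $\overline{f}\neq 0$, the map $v\mapsto v\circ\phi$ preserves the finite set of extensions. Choose $v$ and $a\geq 1$ such that $v\circ\phi^a=v$. The decomposition field $N'$ of $v$ is the closure of $M_L$ in $N$ for $v$, so that it is stable under $\phi^a$. Let $\widehat{A}$ be the $\pi_L$-adic completion of $A_L[1/X]$. The ring $B'=B\cap N'$ is a finite $A_L$-submodule of $\widehat{A}$, stable under $\phi^a$.

Suppose that $B'\neq A_L$. There is then a largest $j\geq 0$ such that $B'\subset A_L+\pi_L^j\widehat{A}$. The image of $B'$ in
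\[ (A_L+\pi_L^j\widehat{A})/(A_L+\pi_L^{j+1}\widehat{A})\simeq k_L\dpar{X}/k_L\dcroc{X} \]
is a nonzero finitely generated $k_L\dcroc{X}$-module that is stable under $\phi^a$. This is impossible, since $\phi$ multiplies the order of a pole by $\wideg(f)\geq 2$. Hence $N'=M_L$.
\end{proof}

Let $\OO_v$ be the valuation ring of $v$ and let $E$ be its residue field, a finite extension of $k_L\dpar{X}$. The ring $\OO_v$ is stable under $\phi$, $\sigma$ and $\Gamma$, and $B=B[1/\pi]\cap\OO_v$.

We use Epp's theorem (\cite{E73}; see also tag 09F9 of \cite{SP}). It concerns an extension of discrete valuation rings of residue characteristic $p$, such that the largest perfect subfield of the upper residue field is separable algebraic over the lower one. It states that after a finite extension of the base and normalization, all the ramification indices are $1$. This applies to $\OO_L\subset\OO_v$. Enlarging $L$, we can therefore assume that $\pi_L$ is a uniformizer of $\OO_v$. After a further unramified extension, we have $E=k_L\dpar{\overline{y}}$ for some $y\in\OO_v$. By lemma \ref{oneprime}, $[E:k_L\dpar{X}]=\Card(\Gamma)$. No extension is needed if $L=K$ and $N=M$.

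\begin{prop}
\label{integral}
After replacing $t$ by another parameter in $L\dcroc{t}$, we have $D_i(\OO_v)\subset\OO_v$ for all $i$ and $D_1(y)\in\OO_v^\times$. The series $F$ and $\alpha_F$, for $\alpha\in\{\phi,\sigma\}\cup\Gamma$, then have coefficients in $\OO_L$.
\end{prop}

\begin{proof}
Let $U=y(X+T)-y$. The ring $\OO_v$ is a localization of $B$, and is therefore finite over $\OO_v^{p^j}$. By Nakayama's lemma, it is spanned over $\OO_v^{p^j}$ by monomials in $\pi_L$ and $y$. If $b\in\OO_v$, then $b(X+T)\in\OO_v[U]+T^{p^j}N\dcroc{T}$ for all $j$. The case $b=X$ shows that $U$ is a parameter, and it follows that $b(X+T)\in P=\OO_v\dcroc{U}$ for all $b\in\OO_v$. Since $\alpha(U)=(\alpha y)(X+T)-\alpha y$, the ring $P$ is stable under $\phi$, $\sigma^{\pm 1}$ and $\Gamma$.

Let $P_j=P/U^j$ and let $V_j=P_j\cap(L\dcroc{t}/t^j)$, inside $N\dcroc{T}/T^j$. The $\OO_L$-module $V_j$ spans $L\dcroc{t}/t^j$ and contains no line. It is hence free of rank $j$, and $V_j/\pi_L$ injects into the $E$-vector space $P_j/\pi_L$. The eigenvalues of $\sigma$ on $V_j$ are powers of $\sigma_F'(0)$. By condition (3), and since $k_L$ has characteristic $p$, some $\sigma^m$ with $m\geq 1$ acts trivially on $V_j/\pi_L$. We have $E^{\sigma^m=1}=k_L$ by lemmas \ref{ubar} and \ref{fixfield}. Lemma \ref{artin} now shows that a basis of $V_j/\pi_L$ is linearly independent over $E$. Therefore
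\[ P_j=\OO_v\otimes_{\OO_L}V_j. \]

It follows that the maps $V_{j+1}\to V_j$ are surjective, and that $P\cap L\dcroc{t}=\varprojlim_j V_j$ contains a generator of the ideal $UP$. We take this generator as our new $t$. We then have $P=\OO_v\dcroc{t}$ and $P\cap L\dcroc{t}=\OO_L\dcroc{t}$, which implies the claims about $D_i$ and $\alpha_F$. The series $\sum_{i\geq 1}D_i(y)Z^i$ is invertible for composition over $\OO_v$, so that \eqref{iter} with $b=y$ shows that $F$ has coefficients in $\OO_v\cap L=\OO_L$.
\end{proof}

We keep this choice of $t$, and we write $f_F=\phi_F$ and $u_F=\sigma_F$.

\begin{lemm}
\label{finht}
We have $\overline{f}_F\neq 0$.
\end{lemm}

\begin{proof}
The $D_i$ induce a homomorphism $E\to E\dcroc{Z}$ that lifts the identity. Since $E=E^{p^j}(\overline{y})$ for all $j$, it is the Taylor expansion in $\overline{y}$, up to an invertible change of the variable $Z$. The only elements that it fixes are therefore those of $k_L$. If $\overline{f}_F$ were zero, then by \eqref{equiv} it would fix $\overline{f}(X)$.
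\end{proof}

\begin{prop}
\label{nopole}
We have $D_i(B)\subset B$ for all $i$, and the $D_i(X)$ with $i\geq 1$ have no common zero.
\end{prop}

\begin{proof}
The group $\Gamma$ acts transitively on the points above a given $z\in\mm$. If $\qq$ is a point above $z$, then $\qq\circ\phi$ is a point above $f(z)$.

Let $\mathcal{D}$ be the $L$-span of the $D_i(b)$ with $b\in B$ and $i\geq 0$. By \eqref{equiv} and induction on $i$, it is stable under $\Gamma$ and $\phi$. Let $S_1$ be the set of $z$ such that some point above $z$, or equivalently every point above $z$, is a pole of an element of $\mathcal{D}$. At an unramified point, the coefficients of $b(X+T)$ have no pole if $b\in B$. Hence $S_1$ is finite by condition (4). Since $\phi(\mathcal{D})\subset\mathcal{D}$, we have $f^{-1}(S_1)\subset S_1$, and $S_1$ is empty by lemma \ref{backward}. Therefore $D_i(B)\subset B[1/\pi]\cap\OO_v=B$.

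The $L$-span of the $D_i(X)$ with $i\geq 1$ is also stable under $\Gamma$. Its common zeros are the points above some set $S_2\subset\mm$, which is finite because $D_1(X)\neq 0$. Take $z\in f^{-1}(S_2)$, a point $\qq$ above $z$, and let $\xi=\sum_{i\geq 1}D_i(X)(\qq)\,Z^i\in\Kbar\dcroc{Z}$. Evaluating \eqref{equiv} at $\qq$, with $\alpha=\phi$ and $b=X$, gives $f(z+\xi)=f(z)$. This forces $\xi=0$. Hence $f^{-1}(S_2)\subset S_2$, and $S_2$ is empty.
\end{proof}

By condition (1), there is exactly one point above $0$, and evaluation at this point is a homomorphism $\mathrm{ev}:B\to\OO_L$. It satisfies $\mathrm{ev}\circ\alpha=\mathrm{ev}$ for all $\alpha\in\{\phi,\sigma\}\cup\Gamma$. Define a homomorphism
\[ \rho:B\to\OO_L\dcroc{Z},\qquad\rho(b)=\sum_{i\geq 0}\mathrm{ev}(D_ib)\,Z^i, \]
and let $h=\rho(X)$. We have $h(0)=0$, and $h\neq 0$ by proposition \ref{nopole}. Taylor's formula gives $\rho(a)=a\circ h$ if $a\in A_L$, and \eqref{equiv} gives $\rho(\alpha b)=\rho(b)\circ\alpha_F$. Therefore
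\begin{equation}
\label{semiconj}
f\circ h=h\circ f_F,\qquad u\circ h=h\circ u_F,\qquad h=h\circ\gamma_F\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{prop}
\label{degree}
We have $\wideg(h)=\Card(\Gamma)$.
\end{prop}

\begin{proof}
Let $\pi_L^a$ be the largest power of $\pi_L$ that divides $h$. By lemma \ref{finht}, it is also the largest one that divides $h\circ f_F$. If $a\geq 1$, then $\pi_L^{a+1}$ divides $f\circ h$, which contradicts \eqref{semiconj}. Hence $\overline{h}\neq 0$.

The kernel of $\rho\bmod{\pi_L}$ is then the prime of $B$ above $\pi_LA_L$. We get an embedding $E\subset k_L\dpar{Z}$ that sends $X$ to $\overline{h}$, and
\[ \wideg(h)=[k_L\dpar{Z}:k_L\dpar{\overline{h}}]=[k_L\dpar{Z}:E]\cdot\Card(\Gamma). \]
It remains to see that $E=k_L\dpar{Z}$. By \eqref{iter}, we have
\begin{equation}
\label{orbit}
\rho(b)(F(Z,Z'))=\sum_{i\geq 0}\rho(D_ib)(Z)\cdot Z'^{\,i}\qquad\text{for all }b\in B.
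\end{equation}
Let $Z^*$ be the image of $Z$ under an $E$-embedding of $k_L\dpar{Z}$ into its algebraic closure. Such an embedding is continuous. Equation \eqref{orbit} with $b=X$ gives $\overline{h}(\overline{F}(Z^*,Z'))=\overline{h}(\overline{F}(Z,Z'))$. Taking for $Z'$ the opposite of $Z$ for $\overline{F}$, we find that the difference of $Z^*$ and $Z$ for $\overline{F}$ is a zero of $\overline{h}$. Since $\overline{h}$ is a monomial times a unit, $Z^*=Z$.

The extension $k_L\dpar{Z}/E$ is thus purely inseparable. If it were nontrivial, we would have $E\subset k_L\dpar{Z^p}$. The coefficient of $Z'$ in \eqref{orbit} would then vanish modulo $\pi_L$ for all $b\in B$, so that $D_1$ would induce the zero derivation on $E$. This contradicts $D_1(y)\in\OO_v^\times$.
\end{proof}

We now prove theorem B. If $f'(0)=0$, then $Q>1$ by lemma \ref{ordone}, and corollary \ref{insepflow} provides a flow. By lemma \ref{isfgl} and proposition \ref{integral}, $F$ is a formal group over $\OO_L$, the series $f_F$ and $u_F$ are endomorphisms of $F$, and the $\gamma_F$ form a group of automorphisms of $F$. If $\gamma_F=Z$, then $\rho\circ\gamma=\rho$. The map $\rho$ is injective, because it is injective on $A_L$ and $B$ is a domain that is finite over $A_L$. Hence $\gamma=1$, and we can identify $\Gamma$ with a subgroup of $\Aut(F)$. By \eqref{semiconj} and proposition \ref{degree}, the ring $\OO_L\dcroc{Z}$ is free of rank $\Card(\Gamma)$ over $\OO_L\dcroc{h}$, and this subring is fixed by $\Gamma$. Since it is integrally closed, it is equal to $\OO_L\dcroc{Z}^\Gamma$. Together with \eqref{semiconj}, this proves theorem B.

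We finally prove theorem A. If $f$ is an endomorphism of a formal group $G$ and $f^{\circ n}(z)=0$, then $f^{\circ n}(G(z,X))=f^{\circ n}(X)$, so that $z$ and $0$ have the same multiplicity. Conversely, assume that the condition on the multiplicities holds. By lemma \ref{crit}, $g'$ has no root. There is then a flow with $L=K$ and $N=M$, by proposition \ref{stableflow} if $Q=1$ and by corollary \ref{insepflow} if $Q>1$. By proposition \ref{degree}, $h$ is invertible over $\OO_K$. By \eqref{semiconj}, $f$ and $u$ are endomorphisms of the formal group $h(F(h^{\circ -1}(X_1),h^{\circ -1}(X_2)))$.

If in addition $f'(0)\neq 0$, then $F$ is isomorphic over $K$ to the additive group by proposition \ref{stableflow}, so that $[p]_F=0$. By a theorem of Lazard (\cite{L55}), a commutative one-dimensional formal group over an $\Fp$-algebra for which $[p]=0$ is isomorphic, over that algebra, to the additive group. In the corresponding coordinate, $f$ and $u$ are additive. This finishes the proof of theorem A.

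\end{document}
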